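\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\hv}{\hat v}
\newcommand{\hZ}{\widehat Z}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\tp}{\tau_+}
\newcommand{\tm}{\tau_-}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\dv}{\operatorname{div}}

\title[Optimal decay for the Vlasov--Nordstr\"om system]{Optimal decay for the Vlasov--Nordstr\"om system in three dimensions with a large scalar field}
\author{Claude}
\date{Autonomous unpublished manuscript}

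\begin{document}

\begin{abstract}
We prove global existence and decay for the massive Vlasov--Nordstr\"om system in three dimensions, for a small distribution function and a scalar field of any size. The distribution function need only decay like $|x|^{-a}|v|^{-b}$ with $a>2$ and $b>2$, and neither threshold can be reached. The source of the wave equation and its derivatives obey the bounds of free transport with no loss. Under stronger decay assumptions we show that the energies stay bounded up to top order, that the distribution function scatters along logarithmically corrected lines, and that the correction cannot be omitted. The proof uses modified vector fields whose coefficients solve a Riccati equation with data on the light cone.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the long time behaviour of solutions to the Vlasov--Nordstr\"om system for particles of unit mass,
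\begin{gather}
\square\phi=\mu:=\int_{\R^3}f\,\frac{dv}{v^0},\label{eq:wave}\\
\mathbf Tf-\big(\mathbf T(\phi)v^i+\partial_i\phi\big)\partial_{v^i}f=4f\,\mathbf T(\phi).\label{eq:vlasov}
\end{gather}
Here $t\ge0$, $x,v\in\R^3$, $v^0=\jp v=\sqrt{1+|v|^2}$, $\square=-\partial_t^2+\Delta$ and $\mathbf T=v^0\partial_t+v\cdot\nabla_x$. The data are $(\phi,\partial_t\phi,f)|_{t=0}=(\phi_0,\phi_1,f_0)$. The system models a collisionless gas in a scalar theory of gravity \cite{Cal03}.

When $f_0$ has compact support, classical solutions are global whatever their size \cite{Cal06}. They need not disperse, since there are static solutions of finite radius \cite{Cal03}. Friedrich \cite{Fri} proved dispersion for small, compactly supported data.

\subsection{Vector-field methods and earlier results}
Fajman, Joudioux and Smulevici \cite{FJS2}, building on \cite{FJS1,Smu}, allowed unbounded velocities and estimated derivatives of high order by means of modified vector fields. Let $N\ge10$. Their data lie on the unit hyperboloid and are small in an energy $\mathscr E_N[\phi]$ and in a weighted $L^1$ norm $E_{N+3}[f]$. They prove global existence and, on the hyperboloids $t^2-|x|^2=\rho^2$, the bounds
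\begin{equation}\label{eq:FJS}
E_N[f]+\mathscr E_N[\phi]\lesssim\eps\rho^{\delta(\eps)},\qquad \mathscr E_{N-1}[\phi]\lesssim\eps .
\end{equation}
Velocity averages then decay at the linear rate up to a small power of $\rho$, a loss which they note should disappear for faster decaying fields. Wang \cite{Wan} obtained sharp decay for small, very regular data on $\{t=0\}$ with fast polynomial decay. His high order energy is also allowed to grow.

Large fields have been treated for other systems. For Vlasov--Maxwell, Wei and Yang \cite{WY} allow a large field when $f_0\le\eps(1+|x|+|v|)^{-q}$ with $q>9$. Bigorgne \cite{Big1} adds estimates of all orders and modified scattering; see also \cite{PB}, and \cite{IPWW} for Vlasov--Poisson. More recently, Bigorgne \cite{Big2} studied Vlasov--wave systems without null structure, for data with exponential-type decay in $v$. When the force grows linearly in $v$, as it does in \eqref{eq:vlasov}, he needs a small field, and he shows that in that generality large fields can be unstable.

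\subsection{The main results}
Write $r=|x|$, $u=t-r$, $\hv=v/v^0$ and
\[
\tp=(1+t^2+r^2)^{1/2},\qquad \tm=\jp{(t^2-r^2)/\tp}\sim1+|u| .
\]
The letter $Z$ stands for a translation $\partial_m$, a boost $\Omega_{0i}=t\partial_i+x_i\partial_t$, a rotation $\Omega_{ij}=x_i\partial_j-x_j\partial_i$, or the scaling $S=t\partial_t+x\cdot\nabla_x$. We denote by $Z^\alpha$ a product of $|\alpha|$ of these fields, and set
\[
\|\phi\|_N=\sup\tp^\sigma|\phi|+\sum_{|\alpha|\le N}\sup\tp\tm^\sigma|\partial Z^\alpha\phi| .
\]
Let $\psi$ be the free wave with data $(\phi_0,\phi_1)$.

\begin{theorem}\label{th:main}
Let $N\ge1$, $0<\sigma<1$, $a\ge2+\sigma$, $b>2$ and $\Lambda>0$. There is $\eps_0>0$ with the following property. Suppose that $\eps\le\eps_0$ and that $(\phi_0,\phi_1,f_0)\in C^{N+2}\times C^{N+1}\times C^N$ satisfy, for all derivatives up to these orders,
\begin{gather}
|\partial_x^\alpha\phi_0|\le\Lambda\jp x^{-\sigma-|\alpha|},\qquad|\partial_x^\alpha\phi_1|\le\Lambda\jp x^{-1-\sigma-|\alpha|},\label{eq:dphi}\\
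|\partial_x^\alpha\partial_v^\beta f_0|\le\eps\jp x^{-a-|\alpha|}\jp v^{-b-|\beta|}.\label{eq:df}
\end{gather}
Then there is a unique global solution $(\phi,f)\in W^{N+1,\infty}_{\rm loc}\times W^{N,\infty}_{\rm loc}$. It satisfies $\|\psi\|_N\lesssim\Lambda$, $\|\phi-\psi\|_N\lesssim\eps$ and
\begin{equation}\label{eq:linrate}
\int|f|\frac{dv}{v^0}+\sum_{|\alpha|\le N-1}|Z^\alpha\mu|\lesssim\eps\int\jp{x-t\hv}^{-a}\jp v^{-b}\,\frac{dv}{v^0}.
\end{equation}
If $a>3$, then $|\partial Z^\alpha(\phi-\psi)|\lesssim\eps\tp^{-1}\tm^{-1}$ for $|\alpha|\le N-1$. If also $b\ge4$, the right-hand side of \eqref{eq:linrate} is $O(\eps\tp^{-3})$.
\end{theorem}

The solution is classical when $N\ge2$. The right-hand side of \eqref{eq:linrate} is exactly the bound given by free transport. Since $\sigma$ may be small, the theorem covers all $a>2$ and $b>2$, including data of infinite mass and fields of infinite energy.

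The ranges of $a$ and $b$ are optimal. If $b=2$, the source in \eqref{eq:wave} can be infinite at $t=0$. If $a<2+\sigma$, the conclusion fails for arbitrarily small data (Proposition \ref{pr:sharp}). In view of the static solutions, the smallness of $f_0$ cannot be dropped either.

Next, the growth in \eqref{eq:FJS} disappears. Let $\mathcal H_\rho=\{t^2-r^2=\rho^2\}$, and let $\mathscr E_N[\phi](\rho)$ be the sum over $|\alpha|\le N$ of the $\partial_t$-energy fluxes of $Z^\alpha\phi$ through $\mathcal H_\rho$.

\begin{corollary}\label{co:energy}
In Theorem \ref{th:main}, let $N\ge2$, $\sigma>1/2$, $a>3$, $b>4$ and $0\le k<a-3$. There are modified vector fields $Y$, constructed in Section \ref{se:cvf}, such that for all $\rho\ge1$
\[
\mathscr E_N[\phi](\rho)\lesssim(\Lambda+\eps)^2,\qquad
\sum_{|\alpha|\le N}\int_{\mathcal H_\rho}\!\int\Big\langle\frac{x-t\hv}{\sqrt\rho}\Big\rangle^{k}|Y^\alpha f|\Big(v^0-\frac{x\cdot v}t\Big)dv\,dx\lesssim\eps .
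\]
\end{corollary}

Our last result identifies the leading terms. Let $\mathcal C=\{t>r\}$.

\begin{theorem}\label{th:scat}
Let $a>3$, $b>2$, $\sigma_0>1$ and $\Lambda>0$. Assume \eqref{eq:dphi}--\eqref{eq:df} with $N=1$ and with $\sigma_0$ in place of $\sigma$. If $\eps$ is small enough, there are $\mu_\infty\in C^0(\mathcal C)$, $\phi_\infty\in C^1(\mathcal C)$ and $f_\infty\in C^0(\R^6)$ such that
\begin{gather*}
\lambda^3\mu(\lambda t,\lambda x)\to\mu_\infty(t,x),\qquad\lambda^2(\partial\phi)(\lambda t,\lambda x)\to\partial\phi_\infty(t,x)\qquad(\lambda\to\infty),\\
f\big(t,y+t\hv+\cA(v)\log t,v\big)\to f_\infty(y,v)\qquad(t\to\infty),
\end{gather*}
locally uniformly and at a polynomial rate. Here $\phi_\infty$ is the retarded potential of $\mu_\infty$, and
\[
\cA(v)=\jp v^{-2}(\nabla_x\phi_\infty+\hv\,\partial_t\phi_\infty)(1,\hv),\qquad\mu_\infty(t,t\hv)=\frac{\jp v^4}{t^3}\int f_\infty(y,v)\,dy\quad\text{a.e.}
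\]
If $f_0\ge0$ and $f_0\not\equiv0$, then $\mu_\infty\not\equiv0$, and for some ball $B$ the function $f(t,y+t\hv,v)$ has no limit in $L^1(\R^3_y\times B)$.
\end{theorem}

Thus the rates $t^{-3}$ and $t^{-2}$ are attained. Scattering to a linear solution, which is stated in \cite{Wan} in a low regularity space, fails in $L^1$. Breton \cite{Bre} proved such a failure for Vlasov--Maxwell under a generic condition on the charge.

Our hypotheses are pointwise bounds at $t=0$, while those of \cite{FJS2} are integral bounds on a hyperboloid, so neither set contains the other. We also do not claim \eqref{eq:linrate} for $|\alpha|=N$, where we prove only the weaker bound \eqref{eq:topmu}.

\subsection{Elements of the proof}
\subsubsection{Large velocities}
In the canonical momentum $p=e^\phi v$, every error term carries the factor $q=1-|\hv|^2$. Along a characteristic $du/dt\ge q/2$. Hence $q\tm^{-1-\sigma}$ is integrable in time, uniformly in the velocity, and Gr\"onwall's lemma needs no smallness. The use of $u$ as a parameter along characteristics appears in \cite{WY,Big2}. We bound velocity averages by comparing two characteristics through one point, as in \cite{BD,Fri,WY}.

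\subsubsection{Modified vector fields}
As in \cite{Smu,FJS2}, we add a combination $\Phi^m\partial_m$ of translations to each lifted vector field. We make two changes. First, $\Phi$ solves a Riccati equation, which cancels the whole non-integrable part of the commutator and not just its leading term. Second, $\Phi$ vanishes where the particle crosses the light cone, rather than at the initial time. This gives $|\Phi|\lesssim\tm^{1-\sigma}$ everywhere, so the correction is small compared with the fields $Z$. Different vector fields adapted to this crossing are used in \cite{Wan}.

\subsubsection{The wave equation}
We gain one derivative from the Glassey--Strauss representation \cite{GS,CR}, which was combined with vector fields in \cite{Big1}. We estimate it on blocks that are dyadic in the initial position and, separately, in the initial momentum. Each block loses only a logarithm of the momentum, and this is how we reach $b>2$. At top order, one derivative is left unmodified. That costs a factor $\tm^{1-\sigma}$, which is exactly what the norm $\|\cdot\|_N$ allows.

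\subsection{Overview of the paper}
Section \ref{se:prel} fixes notation. Sections \ref{se:char} to \ref{se:wave} treat the linear problem in a given field: characteristics, commutation of the two equations, and the wave estimate. Theorem \ref{th:main} and Corollary \ref{co:energy} are proved in Section \ref{se:proof}, and Theorem \ref{th:scat} in Section \ref{se:scat}. Section \ref{se:sharp} shows that the spatial decay cannot be weakened.

\section{Preliminaries}\label{se:prel}

\subsection{Notation and good symbols}
Indices $i,j$ are spatial and $m,n$ run over $0,\dots,3$. Indices $A,B$ label the seven homogeneous fields $\Omega_{0i},\Omega_{ij},S$. Implicit constants depend on $N,\sigma,a,b,\Lambda$ and on a bound $M$ for $\|\phi\|_N$. The letter $K$ denotes a large constant, chosen separately in each argument.

A \emph{good symbol} is a smooth function $c(t,x)$ such that every $Z^\alpha c$ is bounded. Examples are $t/\tp$, $x_i/\tp$, $1/\tau_\pm$ and $Z\tau_\pm/\tau_\pm$. The identities
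\[
(t^2-r^2)\partial_t=tS-x^i\Omega_{0i},\qquad(t^2-r^2)\partial_i=t\Omega_{0i}-x_iS-x^j\Omega_{ji}
\]
show that
\begin{equation}\label{eq:tmd}
\tm\partial_m=\sum_Zc_{m,Z}Z\quad\text{with good symbols }c_{m,Z}.
\end{equation}
We also use the standard inequality
\begin{equation}\label{eq:tang}
\Big|\Big(\partial_i+\frac{x_i}r\partial_t\Big)\varphi\Big|\lesssim\tp^{-1}\sum_Z|Z\varphi| .
\end{equation}
If $\|\phi\|_N\le M$, then \eqref{eq:tmd} gives, for $|\alpha|\le N-1$,
\begin{equation}\label{eq:phib}
|Z^\alpha Z\phi|+\tp|Z^\alpha\partial Z\phi|\lesssim\tm^{-\sigma},\qquad|Z^\alpha\partial\phi|+\tp|Z^\alpha\partial^2\phi|\lesssim\tm^{-1-\sigma}.
\end{equation}

\subsection{The Hamiltonian form}
Set
\[
p=e^\phi v,\qquad H=\sqrt{e^{2\phi}+|p|^2},\qquad q=1-|\hv|^2=\frac{e^{2\phi}}{H^2},\qquad f=e^{4\phi}g(t,x,p).
\]
From now on, derivatives in $(t,x)$ are taken at fixed $p$. These are the generalized translations of \cite{FJS2}. With $\{F,h\}=\nabla_pF\cdot\nabla_xh-\nabla_xF\cdot\nabla_ph$, the system becomes
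\[
Lg:=\partial_tg+\{H,g\}=0,\qquad\square\phi=\mu[g],\qquad\mu[h]:=\int h\,qH\,dp .
\]
Note that $qH=e^{2\phi}/H$, that $\partial_mH=qH\partial_m\phi$, and that $\hv=p/H$. The flow of $L$ preserves $dx\,dp$, and
\begin{equation}\label{eq:flow}
Lx=\hv,\qquad L\hv=-\cF,\qquad\cF:=q(\nabla_x\phi+\hv\,\partial_t\phi),\qquad L\log H=q\,\partial_t\phi .
\end{equation}
The datum $g_0=e^{-4\phi_0}f_0(x,e^{-\phi_0}p)$ satisfies \eqref{eq:df} up to a constant. For a function that is merely continuous, $Lh$ means the derivative along characteristics. When it is continuous, it is also the derivative in the sense of distributions.

\subsection{Free waves}
For every $\sigma'>0$,
\begin{equation}\label{eq:sphere}
\tp\int_{\Sp}\jp{x-t\omega}^{-2-\sigma'}d\omega\lesssim\tp^{-1}\tm^{-\sigma'}.
\end{equation}
Indeed, the integral equals $\frac{2\pi}{tr}\int_{|u|}^{t+r}\varrho\jp\varrho^{-2-\sigma'}d\varrho$, which settles the case $t\sim r\gtrsim1$. Otherwise $\jp{x-t\omega}\sim\tp$. By Kirchhoff's formula, a free wave $\varphi$ therefore satisfies
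\begin{equation}\label{eq:free}
|\partial\varphi|\lesssim\tp^{-1}\tm^{-\sigma'}\quad\text{if}\quad|\partial^j\varphi(0,x)|\lesssim\jp x^{-\sigma'-j}\text{ for }j=1,2 .
\end{equation}
Moreover, for any function $\varphi$ and $0<\sigma<1$,
\begin{equation}\label{eq:undiff}
\sup\tp^\sigma|\varphi|\lesssim\sup\jp x^\sigma|\varphi(0,x)|+\sup\tp\tm^\sigma|\partial\varphi| .
\end{equation}
To see this, integrate in time when $r\ge t/2$, and radially from $r=t/2$ otherwise. Applying \eqref{eq:free} to $Z^\alpha\psi$ and \eqref{eq:undiff} to $\psi$ gives $\|\psi\|_N\lesssim\Lambda$.

\section{Characteristics and velocity averages}\label{se:char}

In Sections \ref{se:char} to \ref{se:wave}, $\phi\in C^{N+1}$ is a given function with $\|\phi\|_N\le M$, and $g$ solves $Lg=0$ with datum $g_0$. Each point $(t,x,p)$ lies on one characteristic. Let $R,\gamma\in\{1,2,4,\dots\}$ be determined by its initial point through
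\[
R\le\jp{x(0)}<2R,\qquad\gamma\le\jp{p(0)}<2\gamma .
\]
We set
\begin{gather*}
w=R^{-a}\gamma^{-b},\qquad W=w\Big(1+\frac{\tm^{1-\sigma}}R\Big),\qquad d=R+\frac t{\gamma^2},\qquad z=x-t\hv,\\
\dot u=Lu=1-\hv\cdot\frac xr,\qquad\varpi=q\tm^{-1-\sigma},\qquad\Pi=\tp^{-1}+\dot u\,\tm^{-1-\sigma}.
\end{gather*}

\subsection{Estimates along one characteristic}
The first lemma uses only $\|\phi\|_0\le M$.

\begin{lemma}\label{le:char}
Along every characteristic the following hold.
\begin{enumerate}
\item[(a)] $\int_0^\infty\varpi\,dt\lesssim1$, \ $H\sim v^0\sim\gamma$, \ and $\tp\sim R+t$.
\item[(b)] $\int_0^tq\tm^{-\sigma}ds\lesssim d^{1-\sigma}$ and $|z|\lesssim R+d^{1-\sigma}$.
\item[(c)] $u\ge-2R+ct/\gamma^2$ for some $c>0$, \ $d\sim R+\tm\sim R+\max(u,0)$, \ and $q\tp\lesssim d\lesssim\tp$.
\item[(d)] $q/2\le\dot u\lesssim\gamma^{-2}+d^2/\tp^2\lesssim d/\tp$.
\end{enumerate}
\end{lemma}

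\begin{proof}
We have $2\dot u=q+|\hv-x/r|^2$, so $q\,dt\le2\,du$ and $\int\varpi\,dt\lesssim1$. Since $|L\log H|\lesssim\varpi$, it follows that $H\sim\gamma$. The bound $|x(t)-x(0)|\le t$ completes (a).

In the integral in (b), the times at which $\tm\le d(t)$ contribute $O(d^{1-\sigma})$, because $q\,ds\le2\,du$. The remaining times contribute $O(t\gamma^{-2}d^{-\sigma})$. The bound on $z$ follows from
\[
|L(Hz)|=|x\,\partial_tH+t\nabla_xH|\lesssim\gamma q\tm^{-\sigma}.
\]

The lower bound for $u$ comes from $\dot u\gtrsim\gamma^{-2}$. Also $u\le t(1-|\hv|)+|z|\lesssim d$. These two bounds and (a) give (c). Finally, $t(\hv-x/r)=-z-ux/r$ shows that $(R+t)|\hv-x/r|\lesssim d$, which gives (d).
\end{proof}

\subsection{Velocity averages}
Let $\Sigma_{R,\gamma}(t,x)$ be the set of $p$ for which $(t,x,p)$ has labels $R,\gamma$.

\begin{lemma}\label{le:meas}
We have
\begin{equation}\label{eq:meas}
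\int_{\Sigma_{R,\gamma}(t,x)}\frac{dp}H\lesssim\frac{\gamma^2R^3}{(R+t)^2\,d}.
\end{equation}
\end{lemma}

\begin{proof}
Let $x_1(s)$ and $x_2(s)$ be two trajectories with these labels that meet at time $t$. Put $\xi=x_1-x_2$ and $e=\xi-s\dot\xi$, so that $|e(t)|=t|\dot\xi(t)|$. We claim that $|e(t)|\lesssim R$. Let $t_1=KR\gamma^2$. For $s\le t_1$, Lemma \ref{le:char}(b) gives $|e(s)|\lesssim KR$, so we may assume $t>t_1$.

If $K$ is large and $s\ge t_1$, then $u\gtrsim s/\gamma^2$ at $x_1(s)$ and $x_2(s)$. By convexity the same holds on the segment between them. In \eqref{eq:flow}, vary first the position and then the velocity. By \eqref{eq:phib},
\[
|\ddot\xi|\lesssim(s/\gamma^2)^{-\sigma}s^{-2}\big(|\xi|+s|\dot\xi|\big).
\]
Let $D=\sup_{[t_1,t]}(|e|+s|\dot\xi|)$. Integrating $\dot e=-s\ddot\xi$ and $\ddot\xi$ from $s$ to $t$ gives
\[
|e(s)-e(t)|\le CK^{-\sigma}D,\qquad s|\dot\xi(s)|\le|e(t)|+CK^{-\sigma}D .
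\]
Hence $D\le2|e(t_1)|+CK^{-\sigma}D$. The claim follows on fixing $K$ large.

The velocities $\hv$ arising from $\Sigma_{R,\gamma}$ thus lie in a ball of radius $O(\theta)$, where $\theta=R/(R+t)$. They also satisfy $1-|\hv|\lesssim\gamma^{-2}$, so they occupy a volume $O(\theta^2\min(\theta,\gamma^{-2}))$. Since $dp/H\sim\gamma^4d\hv$ and $\min(\gamma^2\theta,1)\sim R/d$, we obtain \eqref{eq:meas}.
\end{proof}

We record a dyadic sum. For $a\ge2+\sigma$ and $0\le\eta<\sigma$, splitting at $R=\tm$ gives
\begin{equation}\label{eq:sum}
\sum_RR^{2-a}\frac{R+\tm^{1-\sigma}}{(R+\tm)^{1-\eta}}\lesssim\tm^{\eta-\sigma}.
\end{equation}

\begin{proposition}\label{pr:av}
For $0<\eta<\min(\sigma,(b-2)/2)$,
\[
\mu[w]\lesssim\int\jp{x-t\hv}^{-a}\jp v^{-b}\frac{dv}{v^0},\qquad\mu[W]\lesssim\tp^{-2-\eta}\tm^{\eta-\sigma}.
\]
If $a>3$ and $b\ge4$, then $\mu[w]$ and the integral above are $O(\tp^{-3})$.
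\end{proposition}

\begin{proof}
Suppose that $\Sigma_{R,\gamma}(t,x)$ is not empty. We show that the set
\[
\{v:\ \jp{x-t\hv}\lesssim R,\ v^0\sim\gamma\}
\]
has $dv/v^0$-measure at least a constant times the right-hand side of \eqref{eq:meas}. If $u\le KR$, then $d\sim R$ and $|u|\lesssim R$. The set then contains every $v$ with $\gamma\le v^0<2\gamma$ whose direction is within an angle $R/(R+t)$ of $x$. If $u\ge KR$ with $K$ large, then $u\sim d\sim t/\gamma^2$, and the set contains every $v$ with $|\hv-x/t|\le R/t$. The lower bound holds in both cases. Multiplying by $R^{-a}\gamma^{-b}$ and summing the geometric series at each fixed $v$ proves the first estimate.

By Lemma \ref{le:char}(c), a nonempty block also has $R+\tm\lesssim\tp\lesssim\gamma^2(R+\tm)$. Hence
\[
\sum_\gamma\gamma^{-b}\int_{\Sigma_{R,\gamma}}\frac{dp}H\lesssim\frac{R^3}{\tp^2(R+\tm)}\Big(\frac{R+\tm}{\tp}\Big)^{(b-2)/2}.
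\]
With \eqref{eq:sum}, this gives the bound for $\mu[W]$. It also gives $\mu[w]\lesssim\tp^{-3}$ when $a>3$ and $b\ge4$. The integral in the statement is comparable to $\mu[w]$ computed for $\phi=0$.
\end{proof}

\section{The commutation vector fields}\label{se:cvf}

\subsection{First order commutators}
The lifts of the fields $Z$ are
\[
\widehat\partial_m=\partial_m,\quad\widehat S=S,\quad\widehat\Omega_{ij}=\Omega_{ij}+p_i\partial_{p_j}-p_j\partial_{p_i},\quad\widehat\Omega_{0i}=\Omega_{0i}+H\partial_{p_i}.
\]

\begin{lemma}\label{le:com}
Let $Z^0$ be the time component of $Z$. Then
\[
[L,\hZ]h=L(Z^0)\,Lh-\{qH\,Z\phi,h\}.
\]
Moreover, for every function $\varphi(t,x)$,
\begin{equation}\label{eq:bracket}
-\{qH\varphi,h\}=q\varphi\,\hv\cdot\nabla_xh+q\big(\nabla_x\varphi+(2-q)\varphi\nabla_x\phi\big)\cdot H\nabla_ph .
\end{equation}
\end{lemma}

\begin{proof}
If $Z\ne S$, put $Q=Z^ip_i-Z^0H$. Then $\hZ h=Z^0Lh+\{Q,h\}$ and $LQ=-ZH=-qH\,Z\phi$. The first formula follows from the Jacobi identity $L\{Q,h\}=\{LQ,h\}+\{Q,Lh\}$. For $S$, direct differentiation gives $SLh=LSh-Lh+\{SH,h\}$. Finally, $\nabla_p(qH)=-q\hv$ and $\nabla_x(qH)=(2-q)qH\nabla_x\phi$, which give \eqref{eq:bracket}.
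\end{proof}

Let $V$ denote any of the fields $\hZ$ and $\tm\partial_m$. Write $e\in\cS(\mathsf m)$ if $|V^\beta e|\lesssim\mathsf m$ for all $|\beta|\le N-1$. If $X$ is a lift $\hZ$ or zero, plus any combination of the $\partial_m$, then
\begin{equation}\label{eq:vq}
X\hv=P(\hv)-q\hv\,X\phi,\qquad X\log q=P'(\hv)+2(1-q)X\phi,
\end{equation}
where $P,P'$ are polynomials depending only on the lift. By \eqref{eq:tmd} and \eqref{eq:phib}, it follows that $\hv\in\cS(1)$ and $q\in\cS(q)$.

Now substitute $H\partial_{p_i}=\widehat\Omega_{0i}-t\partial_i-x_i\partial_t$ in \eqref{eq:bracket}. We obtain
\[
[L,\hZ_A]=c_AL+k_A^n\partial_n+k_A^B\hZ_B,\qquad[L,\partial_m]=k_m^n\partial_n+k_m^B\hZ_B,
\]
where, by \eqref{eq:phib},
\begin{equation}\label{eq:k}
c_A\in\cS(1),\qquad k_A^n\in\cS(\varpi\tm),\qquad k_A^B,\,k_m^n\in\cS(\varpi),\qquad k_m^B\in\cS(\varpi/\tp).
\end{equation}
Of the coefficients $k$, only $k_A^n$ may fail to be integrable along characteristics.

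\subsection{Modified vector fields}
Let $Y$ denote any of the eleven fields
\[
Y_m=\partial_m,\qquad Y_A=\hZ_A+\Phi_A^m\partial_m .
\]
The coefficient of $\partial_n$ in $[L,Y_A]$, written in terms of $L$ and the $Y$, is $L\Phi_A^n+\cQ_A^n$, where
\[
\cQ_A^n=k_A^n+\Phi_A^mk_m^n-(k_A^B+\Phi_A^mk_m^B)\Phi_B^n .
\]
Let $\chi=\chi_0(\tm/K)$, where $0\le\chi_0\le1$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. By Lemma \ref{le:char}, each characteristic meets $\{u=0\}$ exactly once. We define $\Phi$, forwards and backwards from that point, by
\begin{equation}\label{eq:ric}
L\Phi=-\chi\,\cQ(\Phi),\qquad\Phi|_{u=0}=0 .
\end{equation}

\begin{lemma}\label{le:ric}
For $K$ large, \eqref{eq:ric} has a global solution $\Phi\in C^{N-1}$. It vanishes near $\{u=0\}$, and
\[
|\Phi|\le C\tm^{1-\sigma},\qquad|\Phi|\le CK^{-\sigma}\tm,
\]
with $C$ independent of $K$.
\end{lemma}

\begin{proof}
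As long as $|\Phi|\le\tm$, we have $|\cQ|\lesssim\varpi\tm=q\tm^{-\sigma}$. Integrating from the cone with $q\,dt\le2\,du$ gives the first bound. On a region $|u|\le cK$ we have $\chi=0$, hence $\Phi=0$. This gives the second bound, which closes the continuity argument. The coefficients of \eqref{eq:ric} are $C^{N-1}$ and the flow is $C^N$, so $\Phi\in C^{N-1}$.
\end{proof}

We fix $K$ so large that Lemma \ref{le:ric} holds and that the matrix $\mathsf M$ of Section \ref{se:cw} satisfies $|\mathsf M-I|\le1/2$. The commutators become
\begin{equation}\label{eq:comY}
[L,Y_A]=c_AL+\ell_A^nY_n+\ell_A^BY_B,\qquad[L,Y_m]=\ell_m^nY_n+\ell_m^BY_B,
\end{equation}
with
\[
\ell_A^n=(1-\chi)\cQ_A^n,\quad\ell_A^B=k_A^B+\Phi_A^mk_m^B,\quad\ell_m^n=k_m^n-k_m^B\Phi_B^n,\quad\ell_m^B=k_m^B .
\]

\subsection{Higher order commutators}

\begin{lemma}\label{le:high}
Let $j\le N$, and suppose that $|Y^\beta\Phi|\lesssim\tm$ for $|\beta|\le j-1$. Then
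\begin{equation}\label{eq:ell}
|Y^\beta\ell|\lesssim\varpi,\qquad|Y^\beta\ell_m^B|\lesssim\varpi/\tp\qquad(|\beta|\le j-1).
\end{equation}
Moreover, for $|\beta|\le j$ and $e,h,Lh\in C^j$,
\begin{gather}
|Y^\beta e|\lesssim\sum_{|\beta'|\le|\beta|}|V^{\beta'}e|,\label{eq:YV}\\
|LY^\beta h|\lesssim\sum_{|\beta'|\le j}\big(|Y^{\beta'}Lh|+\varpi|Y^{\beta'}h|\big).\label{eq:LY}
\end{gather}
\end{lemma}

\begin{proof}
Each $Y$ is a combination of the $V$ with coefficients $1$ and $\Phi/\tm$. Induction on $|\beta|$ proves \eqref{eq:YV}: at each step, the estimate already obtained, applied to $1/\tm$, bounds the derivatives of these coefficients.

Next, \eqref{eq:ell} follows from \eqref{eq:k} and \eqref{eq:YV}. For $\ell_A^n$ we use that $\tm\le2K$ on the support of $1-\chi$. In the same way $|Y^\beta c_A|\lesssim1$. Finally, \eqref{eq:comY} has the form $LYh=(Y+c)Lh+\sum\ell\,Y'h$, and iterating it gives \eqref{eq:LY}.
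\end{proof}

\subsection{Estimates for the coefficients and the distribution function}

\begin{proposition}\label{pr:Y}
We have
\begin{alignat}{3}
|Y^\beta\Phi|&\lesssim\tm^{1-\sigma},&\qquad|LY^\beta\Phi|&\lesssim\varpi\tm&\qquad&(|\beta|\le N-1),\label{eq:P1}\\
|Y^\beta\partial\Phi|&\lesssim1,&|LY^\beta\partial\Phi|&\lesssim\varpi&&(|\beta|\le N-2),\label{eq:P2}\\
|Y^\beta g|&\lesssim\eps w,&|LY^\beta g|&\lesssim\eps\varpi w&&(|\beta|\le N),\label{eq:G1}\\
|Y^\beta\partial g|&\lesssim\eps w/R,&|LY^\beta\partial g|&\lesssim\eps\varpi w/R&&(|\beta|\le N-1).\label{eq:G2}
\end{alignat}
\end{proposition}

\begin{proof}
We prove \eqref{eq:P1} by induction on $j=|\beta|$, starting from Lemma \ref{le:ric}. By the induction hypothesis, Lemma \ref{le:high} holds at order $j$. Together with \eqref{eq:ric} and \eqref{eq:k}, it gives
\[
|LY^\beta\Phi|\lesssim\varpi\tm+\varpi\sum_{|\beta'|=j}|Y^{\beta'}\Phi| .
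\]
All derivatives of $\Phi$ vanish on the cone. The integral of $\varpi$ is bounded, and the integral of $\varpi\tm$ from the cone is $O(\tm^{1-\sigma})$. Gr\"onwall's lemma yields \eqref{eq:P1}. Lemma \ref{le:high} is now available up to order $N$.

For \eqref{eq:P2}, write
\[
L\partial_m\Phi=-\partial_m(\chi\cQ)+\ell_m^n\partial_n\Phi+\ell_m^BY_B\Phi .
\]
When $\partial_m=\tm^{-1}(\tm\partial_m)$ falls on $\chi$ or on a coefficient $k$, it gains a factor $\tm^{-1}$. Therefore
\[
|LY^\beta\partial\Phi|\lesssim\varpi+\varpi\sum_{|\beta'|\le N-2}|Y^{\beta'}\partial\Phi|,
\]
and Gr\"onwall's lemma applies again.

We turn to $g$. At $t=0$ we have $\tau_\pm\sim R$ and $|\partial^j\phi|\lesssim R^{-j}$ for $j\le N+1$. Expressing time derivatives through $Lg=0$, we get
\begin{equation}\label{eq:init}
|\partial_{t,x}^\alpha\partial_p^\beta g|\lesssim\eps wR^{-|\alpha|}\gamma^{-|\beta|}\qquad(t=0,\ |\alpha|+|\beta|\le N).
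\end{equation}
By \eqref{eq:YV}, the first bounds in \eqref{eq:G1} and \eqref{eq:G2} hold at $t=0$. Now \eqref{eq:LY}, $Lg=0$ and Gr\"onwall's lemma prove \eqref{eq:G1}. Finally,
\[
L\partial_mg=\ell_m^n\partial_ng+\ell_m^BY_Bg .
\]
The last term and its $Y$-derivatives up to order $N-1$ are $O(\eps\varpi w/\tp)$. Since $\tp\gtrsim R$, the same argument proves \eqref{eq:G2}.
\end{proof}

Writing $\hZ_Ag=Y_Ag-\Phi_A^m\partial_mg$, we obtain in particular
\begin{equation}\label{eq:first}
|\hZ g|\lesssim\eps W,\qquad|\partial g|+\tp^{-1}|H\nabla_pg|\lesssim\eps w/R .
\end{equation}

\section{Commutation formula for the wave equation}\label{se:cw}

For a positive function $\mathsf m$, write $h\in\cO_j(\mathsf m)$ if $Y^\beta h$ and $LY^\beta h$ are continuous and
\[
|Y^\beta h|\lesssim\mathsf m,\qquad|LY^\beta h|\lesssim\Pi\,\mathsf m\qquad\text{for }|\beta|\le j .
\]
Then $\cO_j(\mathsf m)\cO_j(\mathsf m')\subset\cO_j(\mathsf m\mathsf m')$, and each $Y$ maps $\cO_j(\mathsf m)$ to $\cO_{j-1}(\mathsf m)$. By Lemma \ref{le:char},
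\begin{equation}\label{eq:qbound}
\varpi\lesssim\Pi,\qquad\varpi\tm=q\tm^{-\sigma}\lesssim\tp^{-1}(R+\tm^{1-\sigma}).
\end{equation}
Proposition \ref{pr:Y} therefore gives
\begin{equation}\label{eq:classes}
\begin{gathered}
g\in\cO_N(\eps w),\qquad\partial g\in\cO_{N-1}(\eps w/R),\\
\Phi\in\cO_{N-1}(R+\tm^{1-\sigma}),\qquad\partial\Phi\in\cO_{N-2}(1).
\end{gathered}
\end{equation}

\subsection{Lifting the vector fields}
Let $Y_Z$ be the modified field associated with $Z$. By \eqref{eq:tmd}, on functions of $(t,x)$ we have
\[
Y_Z=\sum_{Z'}\mathsf M_{ZZ'}Z',
\]
where each entry of $\mathsf M-I$ is a sum of terms $c\,\Phi/\tm$ with $c$ a good symbol. By our choice of $K$, the matrix $\mathsf M$ is invertible.

\begin{lemma}\label{le:coef}
The functions $\mathsf M$, $\mathsf M^{-1}$, $Z\phi$ and $\hv$ belong to $\cO_{N-1}(1)$.
\end{lemma}

\begin{proof}
On functions of $(t,x)$ we have $L=\dot u\,\partial_t+\hv^i(\partial_i+\frac{x_i}r\partial_t)$. So \eqref{eq:tmd} and \eqref{eq:tang} give
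\[
|Lc|+|L\log\tm|\lesssim\tp^{-1}+\dot u\,\tm^{-1}
\]
for every good symbol $c$. Now $Y^\beta(c\,\Phi/\tm)$ is a sum of terms
\[
c'\prod_{i=1}^l\tm^{-1}Y^{\beta_i}\Phi,\qquad l\ge1,\quad|\beta_i|\le|\beta|,
\]
with $c'$ a good symbol. By \eqref{eq:P1}, each factor in the product is $O(\tm^{-\sigma})$. Applying $L$ to such a term gives
\[
O\big((\tp^{-1}+\dot u\,\tm^{-1})\tm^{-\sigma}+\varpi\big)=O(\Pi).
\]
This proves the claim for $\mathsf M$, and hence for $\mathsf M^{-1}$.

For $1\le|\alpha|\le N$ we have $|Z^\alpha\phi|\lesssim1$ and $|LZ^\alpha\phi|\lesssim\tp^{-1}$. Since $Y_ZZ^\alpha\phi=\sum\mathsf M_{ZZ'}Z'Z^\alpha\phi$, downward induction gives $Z^\alpha\phi\in\cO_{N-|\alpha|}(1)$. The claim for $\hv$ follows from \eqref{eq:flow} and \eqref{eq:vq}.
\end{proof}

Set $Z^\sharp=\sum_{Z'}(\mathsf M^{-1})_{ZZ'}Y_{Z'}$. This field differs from $Z$ only by $p$-derivatives, with coefficients $O(H)$. Integration by parts in $p$ gives
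\begin{equation}\label{eq:lift}
Z\mu[h]=\mu[Z^\sharp h+e_Zh],\qquad e_Z=\dv Z^\sharp-\dv Z+Z^\sharp\log(qH),
\end{equation}
where $\dv$ is the Euclidean divergence in $(t,x,p)$. There is no boundary term when $|h|\lesssim\jp p^{-b}$ locally in $(t,x)$, because $b>2$.

We have $\dv Y_A=\dv\hZ_A+\partial_m\Phi_A^m$, where $\dv\hZ_A$ is a constant or a component of $\hv$. Also $\log(qH)=\phi+\frac12\log q$. Hence $e_Z\in\cO_{N-2}(1)$ by \eqref{eq:vq}, \eqref{eq:classes} and Lemma \ref{le:coef}. It follows that
\begin{equation}\label{eq:maps}
Z^\sharp+e_Z:\ \cO_j(\mathsf m)\to\cO_{j-1}(\mathsf m)\qquad(1\le j\le N-1).
\end{equation}

\subsection{The formula up to top order}

\begin{proposition}\label{pr:source}
For $|\alpha|\le N$ we have $Z^\alpha\mu[g]=\mu[h_\alpha]$ with $h_\alpha\in\cO_0(\eps W)$. If $|\alpha|\le N-1$, then $h_\alpha\in\cO_0(\eps w)$.
\end{proposition}

\begin{proof}
For $|\alpha|\le N-1$, apply \eqref{eq:lift} and \eqref{eq:maps} to $g$. For $|\alpha|=N$, take the first derivative with the unmodified lift. Since $\mu[(\hZ-Z)g]=0$,
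\[
Z\mu[g]=\mu[h],\qquad h=\hZ g+(2-q)(Z\phi)g .
\]
By \eqref{eq:classes} and $\hZ_Ag=Y_Ag-\Phi_A^m\partial_mg$, we have $h\in\cO_{N-1}(\eps W)$. Apply \eqref{eq:lift} and \eqref{eq:maps} for the remaining $N-1$ derivatives.
\end{proof}

With Proposition \ref{pr:av}, this bounds $Z^\alpha\mu[g]$ as in \eqref{eq:linrate} for $|\alpha|\le N-1$. It also gives, for $\eta$ as in that proposition,
\begin{equation}\label{eq:topmu}
|Z^\alpha\mu[g]|\lesssim\eps\tp^{-2-\eta}\tm^{\eta-\sigma}\qquad(|\alpha|\le N).
\end{equation}

\section{Estimates for the wave equation}\label{se:wave}

Let $\square^{-1}$ denote the solution operator with zero data at $t=0$.

\begin{proposition}\label{pr:wave}
If $h\in\cO_0(W)$, then $\square^{-1}\mu[h]$ is $C^1$ and
\[
|\partial\square^{-1}\mu[h]|\lesssim\tp^{-1}\tm^{-\sigma}.
\]
If $a>3$ and $h\in\cO_0(w)$, the bound improves to $\tp^{-1}\tm^{-1}$.
\end{proposition}

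Fix $(t,x)$. We parametrize its backward light cone by $(s,y)=(s,x-(t-s)\omega)$, with $0\le s\le t$ and $\omega\in\Sp$. A prime marks a quantity evaluated at $(s,y)$. In particular $d'=R+s/\gamma^2$ and $\Sigma'=\Sigma_{R,\gamma}(s,y)$. Put $\kappa=1-\omega\cdot\hv$. Then
\begin{equation}\label{eq:kappa}
q+|\hv\times\omega|^2=1-(\omega\cdot\hv)^2\le2\kappa,\qquad\int_{H\sim\gamma}\frac{dp}{H\kappa}\lesssim\gamma^2\log(2\gamma).
\end{equation}

\subsection{The representation formula}
We use the Glassey--Strauss argument in the following form.

\begin{lemma}\label{le:GS}
For $h\in\cO_0(W)$, the function $\square^{-1}\mu[h]$ is $C^1$ and
\begin{align*}
|\partial\square^{-1}\mu[h]|(t,x)\lesssim{}&\int_0^t\!\!\int_{\Sp}\!\int\Big(|h|+(t-s)\big(|Lh|+|h|/\tp'\big)\Big)\frac{dp}{H\kappa}\,d\omega\,ds\\
&+t\int_{\Sp}\!\int|h|(0,x-t\omega,p)\frac{dp}{H\kappa}\,d\omega .
\end{align*}
\end{lemma}

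\begin{proof}
Let $\Theta=t-s-|x-y|$ and $\omega=(x-y)/|x-y|$. Then
\[
\square^{-1}\mu[h]=-\frac1{4\pi}\iiint_{s\ge0}\frac{\delta(\Theta)}{|x-y|}\,\frac{e^{2\phi}h}H\,dp\,dy\,ds .
\]
A derivative in $(t,x)$ that falls on $|x-y|^{-1}$ gives an admissible term, since $\kappa\le2$. A derivative that falls on $\delta(\Theta)$ gives $\delta'(\Theta)$ times $1$ or $-\omega_i$.

Let $L$ act in $(s,y,p)$. Then $L\Theta=-\kappa$, so $\delta'(\Theta)=-\kappa^{-1}L(\delta(\Theta))$. As $L$ is divergence free, we integrate by parts. This produces the boundary term at $s=0$, and $L$ now acts on
\[
\frac{e^{2\phi}h}{|x-y|\,H\kappa}\quad\text{times $1$ or $\omega_i$}.
\]
We have $|L\omega|+|L\log|x-y||\lesssim|x-y|^{-1}$. Since $H\kappa=H-\omega\cdot p$, \eqref{eq:kappa} also gives
\[
|L(H\kappa)|=\Big|\partial_sH+\omega\cdot\nabla_yH+\frac{H|\hv\times\omega|^2}{|x-y|}\Big|\lesssim H\kappa\Big(|\partial\phi|+\frac1{|x-y|}\Big).
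\]
The estimate follows in polar coordinates around $x$.

To justify the computation, replace $\delta$ by an approximate identity. The singularity $|x-y|^{-2}$ is integrable. The integrals in $p$ converge uniformly by \eqref{eq:kappa} and $b>2$, and there is no boundary term at $|p|=\infty$. The resulting formula is continuous in $(t,x)$.
\end{proof}

\subsection{The contribution of one block}

\begin{lemma}\label{le:block}
For all $R$ and $\gamma$,
\[
I_{R,\gamma}:=\int_0^t\!\!\int_{\Sp}\!\int_{\Sigma'}\big(1+(t-s)\Pi'\big)\frac{dp}{H\kappa}\,d\omega\,ds\lesssim\frac{\gamma^2\log^3(2\gamma)\,R^3}{\tp(R+\tm)} .
\]
\end{lemma}

\begin{proof}
Write $\mathfrak l=\log(2\gamma)$. Wherever $\Sigma'$ is not empty,
\begin{equation}\label{eq:cone}
-2R\le u'\le u,\qquad d'\lesssim R+\max(u,0),\qquad R+s\sim\tp'\lesssim\tp .
\end{equation}

\emph{Case 1: $u\le KR$.} We may assume $I_{R,\gamma}\ne0$. Then $\tm\lesssim R$ and $\tp\sim R+r$. On the domain of integration, $d'\sim R$, $s\lesssim R\gamma^2$ and $|z'|\lesssim R$. We must show that $I_{R,\gamma}\lesssim\gamma^2\mathfrak l^3R^2/\tp$.

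Let $\beta=|x\times\omega|=|y\times\omega|$, so that $\beta\lesssim R\gamma^2$. We claim that
\begin{equation}\label{eq:beta}
\int_{\Sigma'}\frac{dp}{H\kappa}\lesssim\frac{\gamma^2\mathfrak l\,R^2}{R^2+\beta^2}.
\end{equation}
For $\beta\le CR$ this is \eqref{eq:kappa}. For $\beta\ge CR$ with $C$ large, $s|\hv\times\omega|=|(y-z')\times\omega|\ge\beta/2$. Thus $\kappa\gtrsim\beta^2/s^2$, and \eqref{eq:meas} gives the claim. Next,
\[
1+\frac{t-s}{\tp'}\lesssim\frac\tp{R+s},\qquad\int_{\beta\lesssim R\gamma^2}\frac{d\omega}{R^2+\beta^2}\lesssim\frac{\mathfrak l}{(R+r)^2},\qquad\int_0^{CR\gamma^2}\frac{ds}{R+s}\lesssim\mathfrak l .
\]
With \eqref{eq:beta}, these give the required bound for all terms except the one containing $\dot u'$.

For that term, Lemma \ref{le:char}(d) gives $\dot u'\lesssim\gamma^{-2}+(R/\tp')^2$. For the first summand use $\kappa\gtrsim\gamma^{-2}$ and \eqref{eq:meas}, and for the second use \eqref{eq:kappa}. We get
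\[
\int_{\Sigma'}\dot u'\,\frac{dp}{H\kappa}\lesssim\gamma^2\mathfrak l\,R^2(\tp')^{-2}.
\]
Let $F(s,|y|)=(\tp')^{-2}(\tm')^{-1-\sigma}\mathbf 1_{R\lesssim\tp'\lesssim R\gamma^2}$. We use the formula for spherical means, and then integrate in $s-\varrho$ at fixed $\underline u=s+\varrho$:
\[
\int_0^t\!\!\int_{\Sp}(t-s)F\,d\omega\,ds=\frac{2\pi}r\int_0^t\!\!\int_{|t-s-r|}^{t-s+r}\varrho F(s,\varrho)\,d\varrho\,ds\lesssim\frac1r\int_{|u|}^{t+r}\frac{\mathbf 1_{R\lesssim1+\underline u\lesssim R\gamma^2}}{1+\underline u}\,d\underline u .
\]
If $r\ge\tp/4$, this is $O(\mathfrak l/\tp)$. Otherwise $1+|u|\ge\tp/2$ and the interval has length at most $2r$, so it is $O(1/\tp)$. This completes Case 1.

\emph{Case 2: $u\ge KR$.} Now $\tp\sim t$ and $R+\tm\sim u$. For $K$ large, \eqref{eq:cone} and Lemma \ref{le:char}(b) give $|z'|\lesssim R+u^{1-\sigma}$, hence $|z'|\le u/2$. Put
\[
\zeta=t-\omega\cdot x=s-\omega\cdot y\ge u,\qquad\lambda=s^2-|y|^2=t^2-r^2-2(t-s)\zeta .
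\]
Then $s\kappa=\zeta+\omega\cdot z'\ge\zeta/2$. As $\kappa\le2$ and $s\le\gamma^2d'$, we have
\[
u/4\le s\lesssim\gamma^2u .
\]
In particular $\tp'\sim s$, $\tm'\sim\jp{\lambda/s}$ and $|\lambda|\lesssim sd'$. By \eqref{eq:meas} and $\dot u'\lesssim d'/s$,
\[
\int_{\Sigma'}\big(1+(t-s)\Pi'\big)\frac{dp}{H\kappa}\lesssim\gamma^2R^3\frac t{s\zeta}\Psi_s(\lambda),\qquad\Psi_s(\lambda)=\frac{1+d'\jp{\lambda/s}^{-1-\sigma}}{sd'}\mathbf 1_{|\lambda|\le Csd'}.
\]
Observe that $\int\Psi_s\,d\lambda\lesssim1$.

For $s\ge t/8$ we have $\Psi_s\lesssim\Psi_t$. Integrate first in $s$, with $ds=d\lambda/2\zeta$. This part contributes at most a constant times
\[
\gamma^2R^3\int_{\Sp}\frac{d\omega}{\zeta^2}=\frac{4\pi\gamma^2R^3}{t^2-r^2}\lesssim\frac{\gamma^2R^3}{tu}.
\]
For $s\le t/8$ we have $r\ge t-s-|y|\ge t-2s-2R\ge t/2$. Integrate first in $\omega$, with $d\omega=\pi\,d\lambda/(r(t-s))$. This part contributes at most a constant times
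\[
\frac{\gamma^2R^3}{tu}\int_{u/4}^{C\gamma^2u}\frac{ds}s\lesssim\frac{\gamma^2\mathfrak l\,R^3}{tu}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:wave}]
By \eqref{eq:kappa} and \eqref{eq:sphere}, the boundary term in Lemma \ref{le:GS} is $O(\tp^{-1}\tm^{2-a})$. By \eqref{eq:cone}, on each block $\tm'\lesssim R+\tm$, so $W'\lesssim w(1+\tm^{1-\sigma}/R)$. Lemma \ref{le:block} bounds the remaining term by a constant times
\[
\tp^{-1}\sum_\gamma\gamma^{2-b}\log^3(2\gamma)\sum_RR^{2-a}\frac{R+\tm^{1-\sigma}}{R+\tm}.
\]
This is $O(\tp^{-1}\tm^{-\sigma})$, by $b>2$ and \eqref{eq:sum}. If $h\in\cO_0(w)$ and $a>3$, the sum over $R$ is replaced by $\sum_RR^{3-a}/(R+\tm)\lesssim\tm^{-1}$.
\end{proof}

\section{Proof of the main theorem}\label{se:proof}

\subsection{Existence and decay}
Let $\mathcal B=\{\phi\in C^{N+1}:\|\phi-\psi\|_N\le1\}$. The preceding sections apply to every $\phi\in\mathcal B$, with $M\lesssim1+\Lambda$. Define
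\[
\mathcal N\phi=\psi+\square^{-1}\mu[g].
\]

Put $\varphi=\square^{-1}\mu[g]$ and let $|\alpha|\le N$. The fields $Z$ commute with $\square$, except that $[\square,S]=2\square$. So $Z^\alpha\varphi$ is a linear combination of the functions $\square^{-1}\mu[h_\beta]$, $|\beta|\le|\alpha|$, plus a free wave. The data of this free wave are computed from $\partial_t^2\varphi=\Delta\varphi-\mu[g]$. By \eqref{eq:init},
\[
|\partial^j\mu[g](0,x)|\lesssim\eps\jp x^{-a-j}\qquad(j\le N).
\]
Hence \eqref{eq:free} applies with $\sigma'=a-2$, and the gradient of the free wave is $O(\eps\tp^{-1}\tm^{2-a})$. Propositions \ref{pr:source} and \ref{pr:wave}, with \eqref{eq:undiff}, now show that $\mathcal N\phi\in C^{N+1}$ and
\[
\|\mathcal N\phi-\psi\|_N\lesssim\eps .
\]
For $a>3$ and $|\alpha|\le N-1$ they also give $|\partial Z^\alpha\varphi|\lesssim\eps\tp^{-1}\tm^{-1}$. In particular $\mathcal N$ maps $\mathcal B$ into itself if $\eps_0$ is small.

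Next we show that $\mathcal N$ contracts the norm $\|\cdot\|_0$. Let $\phi$ and $\phi+\varphi$ be two elements of $\mathcal B$, and consider the fields $\phi+\theta\varphi$ for $0\le\theta\le1$. Then $\partial_\theta g=0$ at $t=0$, and $L\partial_\theta g=-\{qH\varphi,g\}$. By \eqref{eq:bracket} and \eqref{eq:first},
\[
|L\partial_\theta g|\lesssim\eps\|\varphi\|_0\,q\tm^{-\sigma}w/R .
\]
Lemma \ref{le:char}(b,c) and \eqref{eq:qbound} give $\partial_\theta g\in\cO_0(\eps\|\varphi\|_0W)$. Since
\[
\partial_\theta\big(\mu[g]\big)=\mu[\partial_\theta g+(2-q)\varphi g],
\]
Proposition \ref{pr:wave} and \eqref{eq:undiff} yield
\[
\|\mathcal N(\phi+\varphi)-\mathcal N\phi\|_0\lesssim\eps\|\varphi\|_0 .
\]

For $\eps_0$ small, the iterates $\phi_n=\mathcal N^n\psi$ thus converge in $\|\cdot\|_0$. The associated $g_n$ converge locally uniformly and are $O(\jp p^{-b})$. The pairs $(\phi_n,g_n)$ are bounded in $W^{N+1,\infty}_{\rm loc}\times W^{N,\infty}_{\rm loc}$, because the fields $Y$ span all directions. The limit solves the system. It inherits the bounds above, as well as \eqref{eq:first}, \eqref{eq:topmu} and, by Propositions \ref{pr:av} and \ref{pr:source}, the bound \eqref{eq:linrate}.

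\subsection{Uniqueness}
Let $(\tilde\phi,\tilde g)\in W^{2,\infty}_{\rm loc}\times W^{1,\infty}_{\rm loc}$ be another solution with the same data. Work in a fixed backward solid light cone. There $|\tilde Lp|$ is bounded, so $|\tilde g|\lesssim\jp p^{-b}$. By \eqref{eq:first},
\[
|\tilde L(\tilde g-g)|=|\{\tilde H-H,g\}|\lesssim\big(|\tilde\phi-\phi|+|\nabla_x(\tilde\phi-\phi)|\big)\jp p^{-b}.
\]
Let $G=\jp p^{(b-1)/2}(\tilde g-g)$. Since $\int\jp p^{-b-1}dp<\infty$, we have
\[
\|\tilde LG\|_{L^2_p}+|\square(\tilde\phi-\phi)|\lesssim\|G\|_{L^2_p}+|\tilde\phi-\phi|+|\nabla_x(\tilde\phi-\phi)| .
\]
The $L^2$ estimate for $G$ and the energy estimate for $\tilde\phi-\phi$ on the sections of the cone, with Gr\"onwall's lemma, show that both vanish. This proves Theorem \ref{th:main}.\qed

\subsection{Proof of Corollary \ref{co:energy}}
The initial energy of $Z^\alpha\phi$ is $O((\Lambda+\eps)^2)$, since $\sigma>1/2$. By \eqref{eq:topmu},
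\[
\iint|\partial_tZ^\alpha\phi|\,|\square Z^\alpha\phi|\,dx\,dt\lesssim\eps(\Lambda+\eps)\iint\tp^{-3-\eta}\tm^{\eta-2\sigma}\,dx\,dt .
\]
The last integral is finite if $0<\eta<2\sigma-1$. The energy identity between $\{t=0\}$ and $\mathcal H_\rho$ gives the first bound.

By \eqref{eq:P1}, the coefficients $\Phi_n$ of the iterates are bounded in $W^{N-1,\infty}_{\rm loc}$. Let $\Phi$ be the limit of a subsequence, and use it to define the fields $Y$. Since $N\ge2$, each term of $Y^\alpha g$ has at most one factor of top order, and the other factors converge locally uniformly. So \eqref{eq:G1} passes to the weak-$*$ limit. The functions $Y^\alpha\phi$ are bounded, and therefore $|Y^\alpha f|\lesssim\eps w$ for $|\alpha|\le N$.

On $\mathcal H_\rho$ we have $\tm\lesssim\rho$, so $|z|/\sqrt\rho\lesssim R$ by Lemma \ref{le:char}. The measure $(1-x\cdot\hv/t)\,dp\,dx$ on $\mathcal H_\rho$ is the flux of the invariant measure. The second quantity in the corollary is thus bounded by a constant times
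\[
\eps\iint\jp x^{k-a}\jp p^{1-b}\,dx\,dp\lesssim\eps .\qed
\]

\section{Modified scattering}\label{se:scat}

We prove Theorem \ref{th:scat}. Set
\[
\nu_0=\min\Big(\frac12,\frac{a-3}2,\sigma_0-1\Big),\qquad\nu=\frac{\nu_0}{14},
\]
and apply Theorem \ref{th:main} with $N=1$ and $\sigma=1-\nu$. Constants may now depend on the compact sets under consideration.

\subsection{The asymptotic field}
Summing Lemma \ref{le:char}(b) over dyadic time intervals gives $\int_t^\infty q|\partial\phi|\,ds\lesssim(1+t)^{-\sigma}$. By \eqref{eq:flow}, each particle has a final momentum $v_\infty$, and uniformly in the particle
\begin{equation}\label{eq:vinf}
|\hv-\hv_\infty|+\gamma\,|qH-1/v_\infty^0|\lesssim(1+t)^{-\sigma},\qquad|x(t)-t\hv_\infty|\lesssim R+t^{1-\sigma}.
\end{equation}
Let $\mu_\lambda=\lambda^3\mu(\lambda\,\cdot)$ and $\phi_\lambda=\lambda\phi(\lambda\,\cdot)$. For $\theta\in C^1_c([0,\infty)\times\R^3)$,
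\[
\langle\mu_\lambda,\theta\rangle=\iint g_0\int_0^\infty(qH)(\lambda t)\,\theta\Big(t,\frac{x(\lambda t)}\lambda\Big)dt\,dx\,dp,
\]
where the inner integral is taken along the characteristic issued from $(x,p)$. Define a measure $\mu_\infty$ by
\begin{equation}\label{eq:muinf}
\langle\mu_\infty,\theta\rangle=\iint\frac{g_0}{v_\infty^0}\int_0^\infty\theta(t,t\hv_\infty)\,dt\,dx\,dp .
\end{equation}
Since $\iint wR^{\nu_0}\gamma^{-1}dx\,dp<\infty$, \eqref{eq:vinf} gives
\[
|\langle\mu_\lambda-\mu_\infty,\theta\rangle|\lesssim\lambda^{-\nu_0}\|\theta\|_{C^1}.
\]
Let $\phi_\infty$ be the retarded potential of $\mu_\infty$. The same bound holds for $\phi_\lambda-\phi_\infty$ when $\theta$ is supported in $\mathcal C$. Indeed, we may apply the last estimate to the advanced potential of $\theta$, and Kirchhoff's formula gives $\lambda\psi(\lambda\,\cdot)=O(\lambda^{1-\sigma_0})$ locally in $\mathcal C$.

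Locally in $\mathcal C$, \eqref{eq:phib} and \eqref{eq:topmu} give $|\partial^2\phi_\lambda|+|\partial\mu_\lambda|\lesssim\lambda^\nu$. Mollifying in $\R^4$ at scale $h$, we obtain for $\lambda\le\lambda'\le2\lambda$
\[
|\mu_\lambda-\mu_{\lambda'}|+|\partial(\phi_\lambda-\phi_{\lambda'})|\lesssim h\lambda^\nu+h^{-6}\lambda^{-\nu_0}.
\]
Take $h=\lambda^{-2\nu}$ and sum over dyadic $\lambda$. Then $\mu_\lambda\to\mu_\infty$ and $\partial\phi_\lambda\to\partial\phi_\infty$ at the rate $\lambda^{-\nu}$. Comparing with the Lipschitz bound $\lambda^\nu$ shows that $\partial\phi_\infty$, and hence $\cA$, is locally H\"older of exponent $1/2$. Using $|\partial^2\phi|\lesssim t^{-2-\sigma}$ once more, we find
\begin{equation}\label{eq:force}
\cF(t,x,\hv)=t^{-2}\cA(v)+O(t^{-2-\nu})\quad\text{if }|v|\lesssim1,\ |x-t\hv|\lesssim t^{1-\sigma}.
\end{equation}

\subsection{The asymptotic distribution function}
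Write $g$ as $G(t,x,\hv)$, so that $\partial_tG+\hv\cdot\nabla_xG=\cF\cdot\nabla_{\hv}G$. In the region of \eqref{eq:force}, \eqref{eq:first} gives
\[
|\nabla_xG|\lesssim1,\qquad|\nabla_{\hv}G|\lesssim t,\qquad|\widehat\Omega_{0i}g|\lesssim t^{1-\sigma}.
\]
Using \eqref{eq:vq} and the equation for $G$, we compute
\[
\widehat\Omega_{0i}g=(\delta_{ij}-\hv_i\hv_j)(t\partial_j+\partial_{\hv_j})G-z_i\,\hv\cdot\nabla_xG+O(t^{-\sigma})|\nabla_{\hv}G| .
\]
Hence $|(t\nabla_x+\nabla_{\hv})G|\lesssim t^{1-\sigma}$. For almost every $(y,v)$ in a compact set and almost every large $t$, it follows that
\begin{align*}
\frac d{dt}G(t,y+t\hv+\cA(v)\log t,\hv)&=\Big(\frac{\cA(v)}t-t\cF\Big)\cdot\nabla_xG+\cF\cdot(t\nabla_x+\nabla_{\hv})G\\
&=O(t^{-1-\nu}).
\end{align*}
Since $G$ and $\cA$ are continuous and $\phi=O(t^{-\sigma})$, this proves the convergence to $f_\infty$.

Along a characteristic, $\dot z=t\cF=\cA(v_\infty)/t+O(t^{-1-\nu})$, by \eqref{eq:vinf}, \eqref{eq:force} and the H\"older continuity of $\cA$. Therefore
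\begin{equation}\label{eq:drift}
z(t)-\cA(v(t))\log t\quad\text{converges to some }y_\infty .
\end{equation}
The map from the initial point to $(z-\cA(v)\log t,v)$ sends $g_0\,dx\,dp$ to the measure with density $(e^{-\phi}f)(t,y+t\hv+\cA(v)\log t,v)$. Testing against compactly supported functions shows that $f_\infty\,dy\,dv$ is the image of $g_0\,dx\,dp$ under $(y_\infty,v_\infty)$. The formula for $\mu_\infty$ follows from \eqref{eq:muinf} and $dv=\jp v^5d\hv$.

\subsection{Failure of linear scattering}
Let $f_0\ge0$ and $f_0\not\equiv0$. Then $\phi_\infty\le0$, and $\mu_\infty(1,\hv)>0$ for all $v$ in some open ball $B$.

Suppose that $\cA=0$ on $B$. Since $\jp v^2\cA_i(v)=\Omega_{0i}\phi_\infty(1,\hv)$, the function $\phi_\infty$ is then constant on hyperboloids inside the open cone over $B$. It is homogeneous of degree $-1$, so there it equals $c/\rho$ with $c\le0$ and $\rho=\sqrt{t^2-r^2}$. But then $\mu_\infty=\square\phi_\infty=c/\rho^3\le0$, a contradiction.

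Thus a set of particles of positive mass has $v_\infty\in B$ and $\cA(v_\infty)\ne0$. For these particles $|z(t)|\to\infty$, by \eqref{eq:drift}. So a fixed amount of the mass of $f(t,y+t\hv,v)$ on $\R^3\times B$ leaves every bounded set of $y$. This excludes convergence in $L^1(\R^3\times B)$.\qed

\section{Optimality of the spatial decay}\label{se:sharp}

\begin{proposition}\label{pr:sharp}
Let $0<\sigma<1$, $0\le a<2+\sigma$ and $\eps>0$. Take $\phi_0=\phi_1=0$ and $f_0=\eps\jp x^{-a}\chi(v)$, where $\chi\in C_c^\infty$ is nonnegative and not identically zero. Then no global solution in $W^{2,\infty}_{\rm loc}\times W^{1,\infty}_{\rm loc}$ satisfies $\|\phi\|_0<\infty$.
\end{proposition}

\begin{proof}
Suppose that such a solution exists. By Lemma \ref{le:char}(a), $qH\sim1$ on the support of $g$. On the backward cone of $(t,0)$, the flux of particles has density $\kappa g\le2g$. The total flux equals the initial mass in $\{|y|\le t\}$. Hence, for $t\ge1$,
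\[
-\phi(t,0)=\frac1{4\pi}\int_{|y|\le t}\mu(t-|y|,y)\frac{dy}{|y|}\gtrsim\frac1t\int_{|y|\le t}\int g_0\,dp\,dy\gtrsim\eps t^{2-a}.
\]
Since $2-a>-\sigma$, this contradicts $|\phi(t,0)|\lesssim t^{-\sigma}$.
\end{proof}

In particular, when $a=2$ the conclusion of Theorem \ref{th:main} fails for every $\sigma\in(0,1)$.

\end{document}
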